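\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\lra}[1]{\langle #1\rangle}

\begin{document}

\title{A short construction of modified wave operators for a scalar quasilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

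\begin{abstract}
We give a short proof of Yu's theorem on modified wave operators for the equation $\tg^{\alpha\beta}(u)\partial_\alpha\partial_\beta u=0$ in three space dimensions. The argument has three steps. An explicit solution of H\"ormander's asymptotic equation supplies the approximate solution, and one transport equation compares it with Yu's profile. A weight that is constant outside a thin layer then reduces the critical estimate to Poincar\'e's inequality on an interval. Last, a single energy is controlled for all $t\geq0$ by one Gronwall argument, and the exact solution is obtained by compactness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we revisit the backward scattering problem in $\R^{1+3}_{t,x}$ for the equation
\begin{equation}\label{qwe}
P(u):=\tg^{\alpha\beta}(u)\partial_\alpha\partial_\beta u=0.
\end{equation}
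Greek indices run from $0$ to $3$, Latin indices run from $1$ to $3$, repeated indices are summed, and $\partial_0=\partial_t$. The coefficients are smooth and symmetric, and at $u=0$ they give the operator $\square=\partial_t^2-\Delta_x$.

Small solutions of \eqref{qwe} need not behave like free waves, because their characteristics drift away from the Minkowski cones. Yu \cite{yu} introduced asymptotic profiles that include this drift and proved that each of them is attained by a global solution. In other words, modified wave operators exist. Our purpose is to give a simpler proof of this theorem. We use no lemma from \cite{yu}. The only results quoted without proof are textbook facts, stated in Section~\ref{spre}.

\subsection{Background}
Equation \eqref{qwe} generally violates the null condition, but it satisfies the weak null condition of Lindblad and Rodnianski \cite{lindrodn}. Global existence for small, compactly supported data is due to Lindblad \cite{lind92} and Alinhac \cite{alin03} in model cases, and to Lindblad \cite{lind08} in general. The behavior of these solutions near the light cone was described by Deng and Pusateri \cite{dengpusa} and by Yu \cite{yuac}.

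For the backward problem, Lindblad and Schlue \cite{lindschl} constructed solutions of semilinear equations from data at infinity. The quasilinear equation \eqref{qwe} was treated in \cite{yu}. That construction was extended to more general scattering data and equations in \cite{yuthesis,yunon}, by what \cite{yunon} describes as essentially the same argument. We know of no other proof.

\subsection{Asymptotic equations}
Let $r=|x|$, $\omega=x/r$ and $\ho=(-1,\omega)$, and put
\[
g^{\alpha\beta}=(\tg^{\alpha\beta})'(0),\qquad G(\omega)=g^{\alpha\beta}\ho_\alpha\ho_\beta,\qquad s=\eps\ln t-\delta,\qquad \rho=r-t .
\]
Here $\eps>0$ is small and $\delta\in[0,1]$ is fixed. The ansatz $u\approx\eps r^{-1}V(s,\rho,\omega)$ leads to H\"ormander's asymptotic equation \cite{horm87,horm}
\begin{equation}\label{heq}
2V_{s\rho}=GVV_{\rho\rho}.
\end{equation}
Yu replaces $\rho$ by an optical function and obtains a reduced system for a pair $(\mu,U)$. We only need its solution. For scattering data $A\in C_c^\infty(\R\times\mathbb{S}^2)$, this is
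\begin{equation}\label{muU}
\mu(s,p,\omega)=-2e^{\frac12G(\omega)A(p,\omega)s},\qquad
U(s,p,\omega)=\int_{-\infty}^pA(p',\omega)e^{-\frac12G(\omega)A(p',\omega)s}\,dp'.
\end{equation}
The \emph{approximate optical function} $q(t,r,\omega)$ is defined by
\begin{equation}\label{qdef}
(\partial_t-\partial_r)q=\mu(s,q,\omega),\qquad q(t,0,\omega)=-t.
\end{equation}
This is an ODE on each incoming ray, and its right side is smooth and is bounded on compact subintervals of $t>0$. Hence $q$ exists and is smooth for $t,r>0$. The \emph{asymptotic profile} is $U(s,q(t,r,\omega),\omega)$. It is denoted by $U$ when viewed as a function of $(t,x)$.

\subsection{The main result}
We write $Z^I$ for a product of $|I|$ of the vector fields \eqref{vf}.

\begin{thm}[Yu \cite{yu}]\label{main}
Let $A\in C_c^\infty(\R\times\mathbb{S}^2)$ be supported in $[-R,R]\times\mathbb{S}^2$, where $R\geq1$. Let $N\geq2$ be an integer and let $\delta\in[0,1]$. If $\eps>0$ is small in terms of $\tg,A,R,N$, then \eqref{qwe} has a solution $u\in C^N([0,\infty)\times\R^3)$ such that the following hold.
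\begin{enumerate}[{\normalfont(i)}]
\item $u=0$ for $r\leq t-R$.
\item For $|I|\leq N-1$ and $t\geq2R$,
\[
\norm{\partial Z^I(u-\eps r^{-1}U)(t)}_{L^2(r\leq5t/4)}+\norm{\partial Z^Iu(t)}_{L^2(r\geq5t/4)}\lesssim_I\eps t^{-1/2+C_I\eps}.
\]
\item For $|I|\leq N-1$ and $t\geq2R$,
\begin{gather*}
|(\partial_t-\partial_r)u+2\eps r^{-1}A(q,\omega)|\lesssim\eps t^{-3/2+C\eps},\\
|\partial Z^I(u-\eps r^{-1}U)|1_{r\leq5t/4}+|\partial Z^Iu|1_{r\geq5t/4}\lesssim_I\eps t^{-1/2+C_I\eps}\lra{t+r}^{-1}\lra{t-r}^{-1/2},\\
|Z^I(u-\eps r^{-1}U)|1_{r\leq5t/4}+|Z^Iu|1_{r\geq5t/4}\lesssim_I\min\{\eps t^{-1+C_I\eps},\,\eps t^{-3/2+C_I\eps}\lra{t-r}\}.
\end{gather*}
\end{enumerate}
The constants depend only on $\tg,A,R$ and $I$.
\end{thm}

\begin{rmk}
(1) This contains \cite[Theorem 1]{yu}, where $t$ is large and $\delta$ is a small positive number selected during the proof.

(2) The solution is unique for every $N\geq2$; see Section~\ref{suniq}. The corresponding remark in \cite{yu} assumes $N\geq7$.

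(3) We do not treat the more general data and equations of \cite{yuthesis,yunon}.
\end{rmk}

\subsection{Idea of the proof}
As in \cite{lindschl,yu}, we solve backward from a large time for the difference $v=u-a$, where $a$ is an approximate solution. The difficulty is the term $v\,\partial^2a$ in the equation for $v$. In a thin layer near the light cone, $\partial^2a$ can be as large as $\eps t^{-1+c\eps}$, which is too large for Gronwall's inequality. Like \cite{alin03,lind08,yu}, we overcome this with a weighted energy, a descendant of Alinhac's ghost weight \cite{alin01}. The simplification comes from three changes.

First, \emph{we do not build $a$ from $q$}. That function is known only through \eqref{qdef}. In \cite[Section 4]{yu}, the error is therefore computed through a chain of transport estimates and expansions for the first and second derivatives of $q$. We use instead a solution $V$ of \eqref{heq} and an optical function $Q$ which are explicit functions of $(s,\rho,\omega)$. The error and the eikonal equation then follow from the chain rule. The function $q$ appears only in a final comparison, where one exact identity shows that $U-V=O(t^{-1+C\eps})$. Solving \eqref{heq} by characteristics is classical; see \cite{lind92,lindrodn,dengpusa}. The fact that the reduced system is the Lagrangian form of H\"ormander's equation is pointed out in \cite[Section 1.2]{yu2d}.

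Second, \emph{the weight varies only in the layer $|Q|\leq R$}. It is essentially $t^{c_0\eps(R-Q)_+}$. This has the general shape used in \cite{lind08,yu}, but it equals $1$ outside the layer, so no eikonal estimate is needed there. Inside the layer, the required bound is Poincar\'e's inequality on $[-R,R]$ with a decreasing density. This replaces the absorption argument of \cite[Section 5]{yu} and its smallness condition on $\delta$.

Third, \emph{we use one energy}. We give each translation degree one and each other vector field degree two, and we discount every degree by a small power of $t$. This encodes in a single norm the triangular structure of the commutators found in \cite{lind08}. Unequal counting of vector fields appears, for another purpose, in \cite{mtt}. One Gronwall argument then replaces the double induction and the separate treatment of bounded times in \cite[Section 6]{yu}. We pass to the limit by compactness, so the difference estimates of \cite[Section 7]{yu} are not needed either.

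\section{Preliminaries}\label{spre}

\subsection{Notations}
Constants, including those in exponents, may change from line to line. They may depend on $\tg,A,R$ and on the number of derivatives being estimated, but never on $\eps$, $\delta$ or the cutoff time $T$ of Section~\ref{scont}. We always assume that $\eps$ is small. We put $\tau=1+t$ and
\[
L=\partial_t+\partial_r,\qquad\Lb=\partial_t-\partial_r,\qquad\bar\partial_i=\partial_i-\omega_i\partial_r,\qquad\square_u=\tg^{\alpha\beta}(u)\partial_\alpha\partial_\beta .
\]
Let $\gamma^{\alpha\beta}(u)=\tg^{\alpha\beta}(u)-\tg^{\alpha\beta}(0)$. The solution we construct is $O(\eps)$. We may therefore alter $\gamma$ away from $u=0$ and assume that $\gamma\in C_c^\infty$ and $|\gamma^{\alpha\beta}|\leq1/100$.

\subsection{Commuting vector fields}
The letter $Z$ stands for one of
\begin{equation}\label{vf}
\partial_\alpha,\qquad S=t\partial_t+r\partial_r,\qquad\Omega_{ij}=x_j\partial_i-x_i\partial_j,\qquad\Omega_{0i}=x_i\partial_t+t\partial_i,
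\end{equation}
and $|\phi|_k=\sum_{|I|\leq k}|Z^I\phi|$. We have $\square Z=(Z+c_Z)\square$, with $c_S=2$ and $c_Z=0$ otherwise. The commutator $[Z,\partial_\alpha]$ is a constant combination of translations, and it vanishes if $Z$ is a translation. In particular $|\partial\phi|_k\sim\sum_{|I|\leq k}|\partial Z^I\phi|$.

\subsection{Standard estimates}
We use the following facts from \cite[Chapter 6]{horm} and \cite[Chapters I, II]{sogge}. For smooth $\phi$,
\begin{equation}\label{gain}
\lra{\rho}|\partial\phi|_k\lesssim|\phi|_{k+1}.
\end{equation}
If $\phi$ also vanishes for large $r$, the Klainerman--Sobolev inequality states that
\begin{equation}\label{ks}
(\tau+r)\lra{\rho}^{1/2}|\phi(t,x)|\lesssim\norm{|\phi|_2(t)}_{L^2}.
\end{equation}

\emph{Local existence.} Let $F$ be smooth and compactly supported in $x$, locally uniformly in $t$. For $C_c^\infty$ Cauchy data, $P(u)=F$ has a unique smooth local solution, compactly supported in $x$. It can be continued as long as its derivatives of order at most four stay bounded.

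\emph{Local uniqueness.} If $u,\phi\in C^2$, $|\square_u\phi|\lesssim|\phi|$ on compact sets, and $\phi$ has zero Cauchy data at some time, then $\phi=0$. If $|\square\phi|\lesssim|\phi|$ in a truncated solid light cone and the data vanish on its base, then $\phi=0$ in that cone.

We call a smooth function \emph{admissible} if it vanishes for $r\leq t-R$ and has bounded support in $x$, locally uniformly in $t$.

\begin{lem}\label{lbasic}
Let $\phi$ be admissible and $t\geq0$. Then
\begin{equation}\label{hardy}
\norm{\lra{\rho}^{-1}\phi(t)}_{L^2}\lesssim\norm{\partial\phi(t)}_{L^2}.
\end{equation}
With $M_\phi=\norm{|\partial\phi|_2(t)}_{L^2}$, we also have
\begin{equation}\label{pw}
|\partial\phi|\lesssim M_\phi(\tau+r)^{-1}\lra{\rho}^{-1/2},\qquad|\phi|\lesssim M_\phi\min\{\tau^{-1/2},\,\tau^{-1}\lra{\rho}\}.
\end{equation}
\end{lem}

\begin{proof}
On each ray, $r\phi$ vanishes at $r_0=\max\{0,t-R\}$, and $r-r_0\leq\rho+R\lesssim\lra{\rho}$. The one-dimensional Hardy inequality gives
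\[
\int_{r_0}^\infty\frac{(r\phi)^2}{(r-r_0)^2}\,dr\leq4\int_{r_0}^\infty(\partial_r(r\phi))^2\,dr=4\int_{r_0}^\infty r^2\phi_r^2\,dr,
\]
and \eqref{hardy} follows. The first bound in \eqref{pw} is \eqref{ks}. Integrating it from $r=\infty$ gives $|\phi|\lesssim M_\phi\tau^{-1/2}$, which suffices for $t\leq R$. For $t\geq R$, integrate it also from $r=t-R$.
\end{proof}

\subsection{A function space}
We work in the cone $\{t\geq T_0,\ t/2\leq r\leq3t/2\}$, where $T_0\geq4R$ is fixed in Section~\ref{sasy}. Let $Y^I$ denote a product of the fields $(t+r)L$, $\Lb$ and $\Omega_{ij}$. All of these commute with $\Lb$. The following is a variant of a definition in \cite{yu}.

\begin{defn}
A smooth function $f$ on this cone belongs to $\Sy^m$ if, for every $I$,
\[
|Y^If|\lesssim_It^{m+C_I\eps}\lra{\rho}^{-k},
\]
where $k$ is the number of factors $\Lb$ in $Y^I$.
\end{defn}

By the Leibniz and chain rules, $\Sy^m\Sy^{m'}\subset\Sy^{m+m'}$, and $h(f)\in\Sy^0$ whenever $f\in\Sy^0$ and $h$ is bounded together with all its derivatives. Smooth functions homogeneous of degree $m$ in $(t,x)$ belong to $\Sy^m$. Moreover, $\lra{\rho}\in\Sy^1$ and $\lra{\rho}^{-1}\in\Sy^0$.

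\begin{lem}\label{lsym}
The operators $Z$ and $\lra{\rho}\partial$ preserve $\Sy^m$, while $L$ and $\bar\partial_i$ map $\Sy^m$ to $\Sy^{m-1}$.
\end{lem}

\begin{proof}
By definition, $(t+r)L$, $\Omega_{ij}$, $\Lb$, $\rho\Lb$ and $\lra{\rho}\Lb$ preserve $\Sy^m$. Now use
\begin{gather*}
\bar\partial_i=r^{-1}\omega_j\Omega_{ij},\qquad2\partial_t=L+\Lb,\qquad2\partial_i=\omega_i(L-\Lb)+2\bar\partial_i,\\
2S=(t+r)L-\rho\Lb,\qquad2\Omega_{0i}=\omega_i\big((t+r)L+\rho\Lb\big)+2t\bar\partial_i.\qedhere
\end{gather*}
\end{proof}

\section{The Solution of the Asymptotic Equation}\label{sasy}

Define
\[
X(s,p,\omega)=p+\int_{-\infty}^p\big(e^{-\frac12G(\omega)A(p',\omega)s}-1\big)\,dp'.
\]
By \eqref{muU},
\begin{equation}\label{X}
X_p=e^{-\frac12GAs}=-2/\mu,\qquad X_s=-\tfrac12GU,\qquad U_p=AX_p.
\end{equation}
Thus $p\mapsto X$ is an increasing diffeomorphism of $\R$. Let $Q(s,\rho,\omega)$ be its inverse, and put
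\[
V(s,\rho,\omega)=U(s,Q(s,\rho,\omega),\omega).
\]
For $\rho\leq-R$ we have $Q=\rho$ and $V=0$.

\begin{lem}\label{lV}
The function $V$ solves \eqref{heq}, and
\begin{equation}\label{QV}
Q_\rho=e^{\frac12GA(Q,\omega)s},\qquad2Q_s=GVQ_\rho,\qquad V_\rho=A(Q,\omega).
\end{equation}
Moreover, $V$ and each derivative of $Q$ or $V$ in $(s,\rho,\omega)$ are $O(e^{C|s|})$.
\end{lem}

\begin{proof}
Differentiating $X(s,Q,\omega)=\rho$ and using \eqref{X} gives \eqref{QV}. Hence
\[
2V_{s\rho}=2A_pQ_s=GVA_pQ_\rho=GVV_{\rho\rho}.
\]
Since $A$ has compact support, $U$, $1/X_p$ and each derivative of $U$ or $X$ are $O(e^{C|s|})$. Each derivative of $Q$ is a polynomial in $1/X_p$ and derivatives of $X$, so the bounds follow.
\end{proof}

From now on we substitute $s=\eps\ln t-\delta$ and $\rho=r-t$. Subscripts $s,\rho$ still denote derivatives in the variables $(s,\rho,\omega)$. For $t\geq1$ we have $e^{C|s|}\lesssim t^{C\eps}$. In particular, for a fixed constant $C_*$,
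\[
X(s,R,\omega)+R=\int_{-R}^RX_p\,dp\leq C_*t^{C_*\eps}.
\]
Take $C_*\eps\leq1/2$, and fix $T_0\geq4R$ with $2C_*T_0^{1/2}\leq T_0/4$. Then
\begin{equation}\label{layer}
\B:=\{t\geq T_0,\ |Q|\leq R\}\ \subset\ \D:=\{t\geq T_0,\ 0\leq\rho+R\leq2C_*t^{C_*\eps}\}\ \subset\ \{|\rho|\leq t/4\}.
\end{equation}
For $t\geq T_0$, the function $V_\rho$ is supported in $\B$. On $\D$, every power of $\lra{\rho}$ is $O(t^{C\eps})$. Consequently,
\begin{equation}\label{thin}
\text{if $f\in\Sy^m$ is supported in $\D$, then $\rho f$ and $\lra{\rho}f$ belong to $\Sy^m$.}
\end{equation}

\begin{lem}\label{lF}
Let $F$ be $V$ or one of its derivatives in $(s,\rho,\omega)$. Then $F\in\Sy^0$, and
\[
LF=\eps t^{-1}F_s,\qquad\partial_\alpha F\in\ho_\alpha F_\rho+\Sy^{-1}.
\]
\end{lem}

\begin{proof}
The chain rule gives $LF=\eps t^{-1}F_s$ and $\Lb F=-2F_\rho+\eps t^{-1}F_s$. Suppose $Y^I$ has $k$ factors $\Lb$. Then $Y^IF$ is a sum of terms $\eps^ih\,\partial_s^i\partial_\rho^j\Omega^JF$, with $\Omega^J$ a product of rotations and $h$ homogeneous of degree $j-k\leq0$. The terms with $j=0$ are $O(t^{-k+C\eps})$. The others are $O(t^{C\eps})$ and are supported in $\D$. Hence $F\in\Sy^0$. Finally, $\partial_\alpha F-\ho_\alpha F_\rho$ equals $LF$ or $\bar\partial_iF$, so Lemma~\ref{lsym} applies.
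\end{proof}

\section{The Asymptotic Profile and the Approximate Solution}\label{sapp}

Choose smooth functions $\eta$ and $\psi$ such that $\eta=0$ on $(-\infty,T_0]$, $\eta=1$ on $[2T_0,\infty)$, $\psi=1$ on $(-\infty,5/4]$ and $\psi=0$ on $[3/2,\infty)$. Our approximate solution is
\[
a(t,x)=\eps r^{-1}\eta(t)\psi(r/t)V .
\]
It is smooth and supported in $\{t\geq T_0,\ t-R\leq r\leq3t/2\}$.

\begin{prop}\label{papp}
For all $t\geq0$ and $k\geq0$,
\begin{gather}
|a|_k\lesssim_k\eps\tau^{-1+C_k\eps},\qquad|P(a)|_k\lesssim_k\eps\tau^{-3+C_k\eps},\label{a1}\\
|\partial a|\lesssim\eps\tau^{-1},\qquad|\partial^2a|\lesssim\eps\tau^{-1}Q_\rho1_{\B}+\eps\tau^{-2+C\eps}\lra{\rho}^{-1}.\label{a2}
\end{gather}
\end{prop}

\subsection{Estimates for $a$ and $Q$}

\begin{proof}[Proof of Proposition~\ref{papp}]
For $t\leq2T_0$, the support of $a$ is bounded and all its derivatives are $O(\eps)$. We may therefore assume $t\geq2T_0$. Then $a\in\eps\Sy^{-1}$. Since $\psi(r/t)=1$ on the support of $V_\rho$, Lemmas~\ref{lsym} and~\ref{lF} and \eqref{thin} give
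\begin{equation}\label{da}
\partial_\alpha a\in\eps r^{-1}\ho_\alpha V_\rho+\eps\Sy^{-2},\qquad
\partial_\alpha\partial_\beta a\in\eps r^{-1}\ho_\alpha\ho_\beta V_{\rho\rho}+\eps\lra{\rho}^{-1}\Sy^{-2}.
\end{equation}
By \eqref{QV}, $|V_\rho|\lesssim1$ and $|V_{\rho\rho}|\lesssim Q_\rho1_\B$. This proves \eqref{a2}.

Next, $\square a=r^{-1}(L\Lb-r^{-2}\sum_{i<j}\Omega_{ij}^2)(ra)$ and $\Lb(ra)\in-2\eps V_\rho+\eps\Sy^{-1}$. Also, $\gamma^{\alpha\beta}(a)\in g^{\alpha\beta}a+\eps^2\Sy^{-2}$ by Taylor's formula. Therefore
\[
\square a\in-\frac{2\eps^2}{rt}V_{s\rho}+\eps\Sy^{-3},\qquad
\gamma^{\alpha\beta}(a)\partial_\alpha\partial_\beta a\in\frac{\eps^2}{r^2}GVV_{\rho\rho}+\eps\Sy^{-3}.
\]
Adding these and using \eqref{heq} and \eqref{thin}, we obtain
\[
P(a)\in-\frac{\eps^2}{r^2t}\,GV\rho V_{\rho\rho}+\eps\Sy^{-3}\subset\eps\Sy^{-3}.
\]
Now \eqref{a1} follows from Lemma~\ref{lsym}.
\end{proof}

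\begin{lem}\label{leik}
In $\B$ we have $|\partial Q|\lesssim t^{C\eps}$, $-\partial_tQ\gtrsim t^{-C\eps}$ and
\[
|\tg^{\alpha\beta}(a)\partial_\alpha Q\partial_\beta Q|\lesssim t^{-2+C\eps}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lV},
\[
\partial_tQ=-Q_\rho\Big(1-\frac{\eps GV}{2t}\Big),\qquad\partial_rQ=Q_\rho,\qquad\bar\partial_iQ=O(t^{-1+C\eps}).
\]
This gives the first two bounds. In $\B$ we also have $a=\eps t^{-1}V+O(t^{-2+C\eps})$. So, up to errors $O(t^{-2+C\eps})$,
\[
(\partial_tQ)^2-|\nabla_xQ|^2=-\eps t^{-1}GVQ_\rho^2,\qquad\gamma^{\alpha\beta}(a)\partial_\alpha Q\partial_\beta Q=\eps t^{-1}GVQ_\rho^2.
\]
The two right sides cancel.
\end{proof}

\subsection{Comparison with $q$ and $U$}
The next lemma is not used until Section~\ref{send}.

\begin{lem}\label{lcomp}
For $t\geq T_0$, the functions $U-V$ and $A(q,\omega)-A(Q,\omega)$ are supported in $\D$ and belong to $\Sy^{-1}$.
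\end{lem}

\begin{proof}
Put $y=X(s,q,\omega)-\rho$. Then
\[
q=Q(s,\rho+y,\omega),\qquad U=V(s,\rho+y,\omega),\qquad A(q,\omega)=V_\rho(s,\rho+y,\omega).
\]
For $\rho\leq-R$, \eqref{qdef} gives $q=\rho$, so $y=0$. Moreover, $\Lb y=X_p\mu+\eps t^{-1}X_s+2$. By \eqref{X}, this is the identity
\begin{equation}\label{yeq}
\Lb y=-\frac{\eps G}{2t}V(s,\rho+y,\omega).
\end{equation}
From a point with $\rho\geq-R$, the forward integral curve of $\Lb$ reaches $\rho=-R$ after time $(\rho+R)/2$. Hence
\begin{equation}\label{y0}
|y|\leq C\eps t^{-1+C\eps}(\rho+R)\leq(\rho+R)/2.
\end{equation}
If $\rho+R>2C_*t^{C_*\eps}$, then both $\rho$ and $\rho+y$ exceed $X(s,R,\omega)$. In that case $q,Q>R$, and both differences vanish. This proves the claim about supports.

We now show by induction on $|I|$ that $|Y^Iy|\lesssim t^{-1+C_I\eps}$ in $\D$. The case $|I|=0$ is \eqref{y0}. For $|I|\geq1$, apply $Y^I$ to \eqref{yeq}. For $|J|\geq1$, the functions $Y^Js$, $Y^J\rho$, $Y^J\omega$ and $tY^J(t^{-1})$ are bounded. Lemma~\ref{lV} and the induction hypothesis therefore give
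\[
\Lb Y^Iy=-\frac{\eps G}{2t}A(q,\omega)\,Y^Iy+O(t^{-1+C\eps}).
\]
An integral curve as above that starts in $\D$ stays in $\D$. It has length $O(\min\{t,t^{C\eps}\})$, and $Y^Iy=0$ at its end. Gronwall's inequality completes the induction.

Finally, for $F=V$ or $F=V_\rho$,
\[
F(s,\rho+y,\omega)-F(s,\rho,\omega)=y\int_0^1F_\rho(s,\rho+\theta y,\omega)\,d\theta.
\]
All $Y^I$ derivatives of this function are $O(t^{-1+C_I\eps})$. Since it is supported in $\D$, it lies in $\Sy^{-1}$.
\end{proof}

\section{Energy Estimates and Poincar\'e's Lemma}\label{sen}

\subsection{Setup}
Let $c_0=\sup|GA_p|$, and define the locally Lipschitz weight
\[
w=1\quad\text{for }t\leq T_0,\qquad w=(t/T_0)^{c_0\eps(R-Q)_+}\quad\text{for }t\geq T_0.
\]
In the region $r\geq t-R$ we have $1\leq w\leq\tau^{2Rc_0\eps}$, and $w=1$ outside $\B$. We write $\norm{\phi}_w^2=\int\phi^2w\,dx$.

Suppose that $u\in C^2$ satisfies, on some time interval,
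\begin{equation}\label{hyp}
|\partial u|\lesssim\eps^{1/2}\tau^{-1},\qquad|u-a|\lesssim\tau^{-5/4}\lra{\rho}.
\end{equation}
The energy of an admissible function $\phi$ is
\[
E(\phi)=\int\big(\tg^{00}(u)\phi_t^2-\tg^{ij}(u)\phi_i\phi_j\big)w\,dx\sim\norm{\partial\phi}_w^2.
\]

\subsection{Energy estimates}

\begin{prop}\label{pen}
Assume \eqref{hyp}. For admissible $\phi$ and almost every $t$,
\[
-\frac{d}{dt}E(\phi)\leq C\eps^{1/2}\tau^{-1}E(\phi)+C\norm{\square_u\phi}_wE(\phi)^{1/2}.
\]
\end{prop}

\begin{proof}
Write $\tg(\xi,\zeta)=\tg^{\alpha\beta}(u)\xi_\alpha\zeta_\beta$, and let
\[
\J^\alpha=2\phi_t\,\tg^{\alpha\beta}(u)\phi_\beta-\delta^\alpha_0\,\tg(d\phi,d\phi).
\]
Then $E(\phi)=\int\J^0w\,dx$ and $\partial_\alpha\J^\alpha=2\phi_t\square_u\phi+O(|\partial u||\partial\phi|^2)$. Since
\[
\frac{d}{dt}E(\phi)=\int\big(w\,\partial_\alpha\J^\alpha+\J^\alpha\partial_\alpha w\big)\,dx,
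\]
it suffices to show that $\J^\alpha\partial_\alpha w\geq-C\eps t^{-1}w\phi_t^2$ in $\B$.

Put $\xi=dQ/\partial_tQ$, and recall that $\partial_tQ<0$. In $\B$,
\[
\J^\alpha\partial_\alpha w=c_0\eps w\big(t^{-1}(R-Q)\J^0+\ln(t/T_0)\,|\partial_tQ|\,\xi_\alpha\J^\alpha\big).
\]
The first term is nonnegative. For the second, note that $\zeta=d\phi-\phi_t\xi$ has $\zeta_0=0$, so that $\tg(\zeta,\zeta)\leq0$. Thus
\[
\xi_\alpha\J^\alpha=\phi_t^2\,\tg(\xi,\xi)-\tg(\zeta,\zeta)\geq\phi_t^2\,\tg(\xi,\xi).
\]
In $\B$, \eqref{hyp} gives $|u-a|\lesssim t^{-5/4+C\eps}$. By Lemma~\ref{leik}, $|\partial_tQ|\,|\tg(\xi,\xi)|\lesssim t^{-5/4+C\eps}$. The claim follows because $t^{-5/4+C\eps}\ln t\lesssim t^{-1}$.
\end{proof}

\subsection{Poincar\'e's lemma}

\begin{lem}\label{lpoi}
For admissible $\phi$, we have $\norm{\phi\,\partial^2a}_w\lesssim\eps\tau^{-1}\norm{\partial\phi}_w$.
\end{lem}

\begin{proof}
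We use the bound for $\partial^2a$ in \eqref{a2}. By \eqref{hardy}, its second term contributes at most $C\eps\tau^{-2+C\eps}\norm{\partial\phi}_w$. For its first term, we must prove that for $t\geq T_0$
\begin{equation}\label{poi}
\int_{|Q|\leq R}Q_\rho^2\phi^2w\,dx\lesssim\int_{|Q|\leq R}\phi_r^2w\,dx.
\end{equation}
Fix $t$ and $\omega$, and use $p=Q$ as the coordinate on the ray. Then $dp=Q_\rho\,dr$, $\phi_r=Q_\rho\phi_p$ and $r\sim t$. Since $s-\eps\ln(t/T_0)$ is bounded, \eqref{QV} shows that
\[
Q_\rho w\sim\lambda(p):=(t/T_0)^{\eps\left(\frac12G(\omega)A(p,\omega)+c_0(R-p)\right)}.
\]
So \eqref{poi} follows from $\int_{-R}^R\lambda\phi^2\,dp\lesssim\int_{-R}^R\lambda\phi_p^2\,dp$. By the choice of $c_0$, the function $\lambda$ is nonincreasing. As $\phi=0$ at $p=-R$, the Cauchy--Schwarz inequality gives
\[
\lambda(p)\phi(p)^2\leq2R\,\lambda(p)\int_{-R}^p\phi_p^2\,dp'\leq2R\int_{-R}^R\lambda\phi_p^2\,dp'.
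\]
Now integrate in $p$.
\end{proof}

\section{Continuity Argument}\label{scont}

\subsection{Setup}
Choose a smooth $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[3/2,\infty)$. For $T\geq1$, put $f=\chi(t/T)P(a)$. We look for $u=a+v$ such that
\begin{equation}\label{trunc}
P(u)=P(a)-f,\qquad v=0\ \text{ for }t\geq2T.
\end{equation}
Such a function solves \eqref{qwe} for $t\leq T$. In terms of $v$, the equation reads
\begin{equation}\label{veq}
\square_uv+Hv=-f,\qquad H=\partial_\alpha\partial_\beta a\int_0^1(\gamma^{\alpha\beta})'(a+\theta v)\,d\theta.
\end{equation}

\begin{prop}\label{pcont}
For each $n\geq6$ there is $\eps_n>0$ with the following property. If $\eps\leq\eps_n$ and $T\geq1$, then \eqref{trunc} has an admissible solution $v=v^T$ on $t\geq0$, and
\begin{equation}\label{goal}
M(t):=\norm{|\partial v|_n(t)}_{L^2}\lesssim_n\eps\tau^{-1/2+C_n\eps}.
\end{equation}
\end{prop}

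Solve \eqref{trunc} backward from $t=2T$, with zero data for $v$. By local uniqueness, $v$ vanishes near $t=2T$. In the cone $r\leq t-R$ we have $a=f=0$, so $|\square v|\lesssim|v|$ on compact subsets, and hence $v=0$ there. Thus $v$ is admissible as long as it exists. On the support of $a$ we have $Z^I(\chi(t/T))=O(1)$, so \eqref{a1} gives
\begin{equation}\label{fbd}
\norm{|f|_n}_{L^2}\lesssim\eps\tau^{-3/2+C\eps}.
\end{equation}

We assume that $v$ exists on an interval $[t_1,2T]$, and that on this interval
\begin{equation}\label{boot}
M(t)\leq\eps^{1/2}\tau^{-1/4}.
\end{equation}
We will prove \eqref{goal} on $[t_1,2T]$, with constants independent of $t_1$ and $T$.

\subsection{Pointwise bounds}
Put $\Theta_k=|\partial v|_k+\lra{\rho}^{-1}|v|_k$. By Lemma~\ref{lbasic},
\begin{equation}\label{theta}
\norm{\Theta_n}_{L^2}\lesssim M,\qquad\Theta_{n-2}\lesssim\tau^{-1}M,\qquad|v|_{n-2}\lesssim M.
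\end{equation}
Together with \eqref{a2} and \eqref{boot}, this implies \eqref{hyp}. It also gives $|a|_n+|v|_{n-2}\lesssim1$. In a product of derivatives of total order at most $n$, at most one factor has order greater than $n-2$. The chain rule, \eqref{gain} and \eqref{a1} therefore give, for $|J|\leq n$,
\begin{equation}\label{coef}
|Z^J\gamma(u)|\lesssim\eps\tau^{-1+C\eps}+|v|_{|J|},\qquad
|Z^JH|\lesssim\eps\tau^{-1+C\eps}\lra{\rho}^{-2}\big(1+|v|_{|J|}\big).
\end{equation}
We also have the sharper bounds $|\partial\gamma(u)|\lesssim\eps^{1/2}\tau^{-1}$ and $|H|\lesssim|\partial^2a|$.

\subsection{The commuted equation}
Let $\deg I$ be the number of translations in $Z^I$ plus twice the number of other factors. Put $E_I=E(Z^Iv)$. In the rest of this section, all multiindices have length at most $n$.

\begin{lem}\label{lcomm}
There is a constant $\kappa=\kappa(n)>0$ such that
\[
\norm{\square_uZ^Iv}_w\lesssim\frac{\eps^{1/2}}{\tau}\sum_{\deg K=\deg I}E_K^{1/2}
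+\tau^{\kappa\eps}\Big(\frac{\eps}{\tau}\sum_{\deg K<\deg I}E_K^{1/2}+\frac{M^2}{\tau}+\frac{\eps}{\tau^{3/2}}\Big).
\]
\end{lem}

\begin{proof}
Apply to \eqref{veq} the product of the operators $Z+c_Z$ that corresponds to $Z^I$. We find that $\square_uZ^Iv+HZ^Iv$ is a constant linear combination of terms
\[
Z^Jf,\qquad Z^J\gamma(u)\cdot\partial^2Z^Kv,\qquad Z^JH\cdot Z^Kv.
\]
In the last two, $|J|+|K|\leq|I|$, and $Z^K$ arises from $Z^I$ by deleting at least one factor. A translation commutes with $\partial$ and has $c_Z=0$, so it is deleted only when it falls on the coefficient. Hence either $\deg K\leq\deg I-2$, or else $\deg K=\deg I-1$ and $Z^J$ is a single translation.

Write $\partial^2Z^Kv=\partial Z^{K'}v$, so that $|K'|\leq n$ and $\deg K'=\deg K+1$. If $\deg K=\deg I-1$, then $\deg K'=\deg I$ and
\[
|Z^J\gamma(u)\cdot\partial^2Z^Kv|\lesssim\eps^{1/2}\tau^{-1}|\partial Z^{K'}v|.
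\]
If $\deg K\leq\deg I-2$, then $\deg K'<\deg I$, and \eqref{coef} and \eqref{gain} give
\[
|Z^J\gamma(u)\cdot\partial^2Z^Kv|\lesssim\eps\tau^{-1+C\eps}|\partial Z^{K'}v|+\Theta_{|J|}\Theta_{|K|+1}.
\]
In both cases $\deg K<\deg I$, and \eqref{coef} gives
\[
|Z^JH\cdot Z^Kv|\lesssim\eps\tau^{-1+C\eps}\lra{\rho}^{-1}|Z^Kv|+\Theta_{|J|}\Theta_{|K|}.
\]
In each product of two $\Theta$'s, the indices are at most $n$ and their sum is at most $n+1$. The product is thus bounded by $\Theta_{n-2}\Theta_n$, whose $L^2$ norm is $O(\tau^{-1}M^2)$ by \eqref{theta}.

Now take weighted norms, using \eqref{hardy}, \eqref{fbd} and $1\leq w\leq\tau^{C\eps}$. The one remaining term is $HZ^Iv$, and Lemma~\ref{lpoi} gives $\norm{HZ^Iv}_w\lesssim\eps\tau^{-1}E_I^{1/2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{pcont}}
Assume $(2n+1)\kappa\eps\leq1/4$, and define
\[
\E=\sum_{|I|\leq n}\tau^{-2\kappa\eps\deg I}E_I.
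\]
Since $\deg I\leq2n$, we have $M\lesssim\tau^{2n\kappa\eps}\E^{1/2}$. By \eqref{boot}, it follows that $\tau^{\kappa\eps}M^2\lesssim\eps^{1/2}\E^{1/2}$. In the sum over $\deg K<\deg I$ in Lemma~\ref{lcomm}, the drop in degree compensates for the factor $\tau^{\kappa\eps}$. Hence
\[
\tau^{-\kappa\eps\deg I}\norm{\square_uZ^Iv}_w\lesssim\eps^{1/2}\tau^{-1}\E^{1/2}+\eps\tau^{-3/2+\kappa\eps}.
\]
Apply Proposition~\ref{pen} to each $Z^Iv$ and sum. Differentiating the powers of $\tau$ in $\E$ contributes $O(\eps\tau^{-1}\E)$. For small $\eps$ we obtain
\[
-\E'\leq C\eps^{1/2}\tau^{-1}\E+C\eps\tau^{-3/2+\kappa\eps}\E^{1/2}\leq\tfrac12\tau^{-1}\E+C\eps^2\tau^{-2+2\kappa\eps}.
\]
That is, $-(\tau^{1/2}\E)'\leq C\eps^2\tau^{-3/2+2\kappa\eps}$. Integrating from $t$ to $2T$, where $\E=0$, gives $\E\lesssim\eps^2\tau^{-1+2\kappa\eps}$. Therefore
\[
M\leq C\eps\tau^{-1/2+(2n+1)\kappa\eps}\leq C\eps\tau^{-1/4}.
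\]
This is \eqref{goal}, and for small $\eps$ it improves \eqref{boot} by a factor $1/2$. By continuity, \eqref{goal} holds wherever $v$ exists in $[0,2T]$. By \eqref{pw}, the derivatives of $u$ of order at most $n-1$ then stay bounded. So the solution extends to $t=0$.\qed

\section{Limit as $T\to\infty$}

\subsection{Existence of the limit}
Let $\eps\leq\min\{\eps_6,\dots,\eps_{N+5}\}$. The solution $v^T$ does not depend on $n$. By Proposition~\ref{pcont} and \eqref{pw}, the family $v^T$ is bounded in $C^{N+1}([0,\infty)\times\R^3)$. By the Arzel\`a--Ascoli theorem, there is a sequence $T_j\to\infty$ such that $v^{T_j}$ converges in $C^N$ on compact sets to a function $v$. Then $u=a+v$ is a $C^N$ solution of \eqref{qwe} for $t\geq0$, and it satisfies (i).

For $|I|\leq N-1$, apply \eqref{goal} with $n=|I|+6$, and apply \eqref{pw} to $Z^Iv^{T_j}$. Passing to the limit, with Fatou's lemma for the $L^2$ norm, we get for all $t\geq0$
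\begin{equation}\label{vbd}
\begin{aligned}
\norm{\partial Z^Iv(t)}_{L^2}&\lesssim_I\eps\tau^{-1/2+C_I\eps},\\
|\partial Z^Iv|&\lesssim_I\eps\tau^{-1/2+C_I\eps}(\tau+r)^{-1}\lra{\rho}^{-1/2},\\
|Z^Iv|&\lesssim_I\min\{\eps\tau^{-1+C_I\eps},\,\eps\tau^{-3/2+C_I\eps}\lra{\rho}\}.
\end{aligned}
\end{equation}

\subsection{End of the proof of Theorem~\ref{main}}\label{send}
Let $t\geq2R$. Put $b=a-\eps r^{-1}U$ for $r\leq5t/4$ and $b=a$ for $r>5t/4$. The functions $u-\eps r^{-1}U$ and $u$ in the theorem are the restrictions of $v+b$ to these two regions. The function $b$ is supported in $t-R\leq r\leq3t/2$. We claim that in each region
\begin{equation}\label{bbd}
|\partial Z^Ib|+\lra{\rho}^{-1}|Z^Ib|\lesssim_I\eps t^{-2+C_I\eps}.
\end{equation}
Suppose $t\geq2T_0$. In the first region, $b=\eps r^{-1}(V-U)\in\eps\Sy^{-2}$ by Lemma~\ref{lcomp}. In the second, $\lra{\rho}\sim t$ on the support of $a$, so \eqref{bbd} follows from \eqref{a1} and \eqref{gain}. For $2R\leq t\leq2T_0$, the support of $b$ lies in a fixed compact set on which $r\geq R$. There $q$ depends smoothly on $(t,x)$ and on $(\eps,\delta)\in[0,1]^2$, so all derivatives of $b$ are $O(\eps)$. This proves \eqref{bbd}.

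On the support of $b$ we have $\lra{\rho}+r\lesssim t$, and its time slices have volume $O(t^3)$. So \eqref{bbd} shows that $b$ satisfies \eqref{vbd} in each region. This gives (ii) and the last two bounds in (iii).

For the first bound in (iii), let $t\geq2T_0$. By \eqref{da}, \eqref{QV} and Lemma~\ref{lcomp},
\[
\Lb a=-2\eps r^{-1}A(Q,\omega)+O(\eps t^{-2+C\eps})=-2\eps r^{-1}A(q,\omega)+O(\eps t^{-2+C\eps}).
\]
By \eqref{vbd}, $|\Lb v|\lesssim\eps t^{-3/2+C\eps}$, and the bound follows. For $2R\leq t\leq2T_0$, both $\Lb u$ and $\eps r^{-1}A(q,\omega)$ are $O(\eps)$. The proof of Theorem~\ref{main} is complete.\qed

\subsection{Uniqueness}\label{suniq}
This subsection is not needed for Theorem~\ref{main}. Let $u_1$ be another $C^2$ solution on $t\geq0$ that satisfies (i)--(iii) with $N=2$ for $t\geq t_*$, where $t_*\geq2R$. We show that $u_1=u$ if $\eps$ is small in terms of the constants in those bounds.

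By \eqref{bbd}, $u_1-a$ satisfies \eqref{vbd} for $|I|\leq1$ and $t\geq t_*$. For $\phi=u_1-u$ we have $\square_u\phi=(\tg^{\alpha\beta}(u)-\tg^{\alpha\beta}(u_1))\partial_\alpha\partial_\beta u_1$. By \eqref{gain}, it follows that
\[
|\square_u\phi|\lesssim\big(|\partial^2a|+\eps t^{-3/2+C\eps}\lra{\rho}^{-1}\big)|\phi|,\qquad t\geq t_*.
\]

Although $\phi$ need not have compact support, the boundary terms at $r=\infty$ in the proofs of Proposition~\ref{pen} and \eqref{hardy} vanish. For the former, $\partial\phi=O(r^{-3/2})$ as $r\to\infty$, locally uniformly in $t$. For the latter, the same bound gives $\phi(t,x)-\phi(t',x)\to0$ as $r\to\infty$, while $\sup_x|\phi(t',x)|\to0$ as $t'\to\infty$. Hence $\phi(t,x)\to0$ as $r\to\infty$, and $r\phi^2\leq\int_r^\infty(r')^2\phi_r^2\,dr'\to0$ on almost every ray.

Proposition~\ref{pen}, Lemma~\ref{lpoi} and Gronwall's inequality now give, for $t'\geq t\geq t_*$,
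\[
E(\phi)(t)\leq(t'/t)^{C\sqrt\eps}E(\phi)(t')\lesssim(t')^{-1+C\sqrt\eps}.
\]
Letting $t'\to\infty$, we find that $\phi=0$ for $t\geq t_*$. Local uniqueness extends this to all $t\geq0$.

\end{document}
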